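# Serre's problem for the Hecke algebra of a reductive p-adic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a reductive p-adic group with compact centre, we prove that all projective smooth representations are compactly induced if and only if the rank is at most one. In higher rank, and for GL_n with n ≥ 3, we construct uncountably many finitely generated projective representations that are stably isomorphic but pairwise non-isomorphic. They are distinguished by determinants of matrix Fourier transforms.

&nbsp;

Throughout, G is a connected reductive group over a non-archimedean local field F of any characteristic, identified with its group of rational points. The residue field has q elements. Rank and roots are relative to F, and representations are smooth and complex.

Call a representation *compactly induced* if it is a direct sum of representations ind_K^G σ, where K is a compact open subgroup, which may vary, and σ is finite-dimensional. Such representations are projective, and every projective representation is a direct summand of one.

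Bartels and Lück, answering a question of Dat, proved that for every finitely generated projective Q there are finitely generated compactly induced C and C′ with Q ⊕ C ≅ C′ ([BL], proof of Corollary 1.4). Whether one can take C = 0 is the analogue for G of Serre's problem on projective modules. We settle it for all groups with compact centre.

**(0.1) Theorem.** *Suppose that the centre of G is compact. The following are equivalent:*

1) *G has rank at most one;*
2) *every projective representation of G is compactly induced;*
3) *every finitely generated projective representation of G is compactly induced;*
4) *G has only countably many finitely generated projective representations, up to isomorphism;*
5) *every projective representation of G is a direct sum of finitely generated ones.*

The negative part is more precise. It also covers groups such as GL_n(F) for n ≥ 3.

**(0.2) Theorem.** *Suppose either that the root system of G has an irreducible component of rank at least two, or that G has compact centre and rank at least two. Then there are finitely generated projective representations R and Q_t (t ∈ ℂ^×), and a projective representation Q_∞, with these properties:*

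1) *Q_t ⊕ R ≅ Q_1 ⊕ R for all t;*
2) *if Q_t^{⊕k} ≅ Q_s^{⊕k} for some k ≥ 1, then a positive power of t/s lies in q^ℤ;*
3) *for t outside a countable set, no Q_t^{⊕k} with k ≥ 1 is compactly induced, or even has a model over the field of algebraic numbers;*
4) *Q_∞ is not a direct sum of finitely generated representations.*

Let H be the Iwahori–Hecke algebra of G (see A.1.3). A *family* is an H ⊗ B-module 𝒱 that is free of finite rank over B, where B is the ring of functions on a complex torus or on the affine line. We write 𝒱(a) for its specialization at a point a. We write [V] for the class of a finite-dimensional H-module V in the Grothendieck group. The proof rests on the following statement, established in part B.

**(0.3) Proposition.** *Suppose that*

(a) *the root system of G is irreducible of rank two, the centre being arbitrary, or*

(b) *G has compact centre and its root system is a product of r ≥ 2 systems of rank one.*

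*Then there are an idempotent d ∈ H, an element ε ∈ H, and finitely many families 𝒱_j over rings B_j, with points a_j and b_j, such that the class*

$$\xi=\sum_j\big([\mathcal V_j(a_j)]-[\mathcal V_j(b_j)]\big)=\sum_{E\ \mathrm{simple}} m_E\,[E]$$

*satisfies:*

(i) *ε acts as 0 or as 1 on each simple module E with dE = 0;*

(ii) *m_E = 0 unless dE = 0;*

(iii) *the integer m = Σ_E m_E dim εE is not zero;*

(iv) *u(a_j)/u(b_j) ∈ q^ℚ for every j and every unit u of B_j.*

With these data, the H-module underlying Q_t is the kernel of a surjection

$$(Hd)^n\oplus H\longrightarrow H,\qquad (x,h)\longmapsto y(x)+h\,(1+(t-1)\varepsilon),$$

where y has image HdH. An isomorphism Q_t ≅ Q_s gives an automorphism of (Hd)^n ⊕ H. Its Fourier transform along each family has a determinant, which is a unit of B_j. Evaluating these determinants on ξ gives (t/s)^m ∈ q^ℚ.

Part A deduces the two theorems from Proposition 0.3 and treats rank one. Part B proves the proposition, using only the notation and facts of A.1. The theorems do not decide the case where the centre is non-compact and all simple factors have rank at most one, for example GL_2 × GL_2.

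Earlier results are on the positive side. Dat [D] proved that compactly induced representations generate K_0 rationally, and [BL] proved it integrally. The Iwahori component of the Gelfand–Graev representation of a split group is compactly induced [CS]. When the centre is compact, irreducible supercuspidal representations are projective, and the conjecture that they are compactly induced is a special case of 0.1.3). Weissman [We] proved that conjecture in rank one. Its general case is the subject of the recent preprints [T1] and [T2], which we do not use. We know of no earlier answer to the question above for a group with compact centre and rank at least two.

Several tools are classical. Making projective modules from units of a quotient ring goes back to Swan [S] and Milnor [M]. Lifting projective modules modulo a trace ideal, which we use for Q_∞, is studied in [P] and [HP]. The rank one argument is a geometric form of Bergman's theorem on modules over coproducts [Be], and is close to [We].

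&nbsp;

## A. A family of projective representations

**1.** We fix notation and recall standard facts.

**1.1** Let A_0 be a maximal split torus, M_0 its centralizer, P_0 a minimal parabolic subgroup with Levi factor M_0, and W the Weyl group. For a Levi subgroup M ⊇ M_0, let W_M be its Weyl group and M^1 the subgroup generated by its compact subgroups. Put X(M) = Hom(M/M^1, ℂ^×). We regard X(M) as a subtorus of X(M_0) by restriction.

The functors i_P and r_P are normalized parabolic induction and the normalized Jacquet functor. For χ ∈ X(M_0) put I(χ) = i_{P_0}χ. The corresponding representation of M is I^M(χ).

**1.2** Besides the Bernstein decomposition and the geometric lemma, we use the following facts ([BD]; [R], chapter VI).

(a) The functors i_P and r_P are exact, commute with direct sums and preserve finite generation. By second adjointness, i_P preserves projectivity.

(b) The composition factors of I(χ) depend only on Wχ, and each of them determines Wχ. Each factor π has r_{P_0}π ≠ 0. The characters occurring in r_{P_0}π are called the *exponents* of π.

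Let P = MN be standard and let σ be a subquotient of I^M(χ). The exponents of i_Pσ, with multiplicity, are the characters wχ′. Here χ′ runs through the exponents of σ, and w runs through the shortest representatives of W/W_M.

(c) The representation I(χ) is irreducible for χ in a non-empty Zariski open set.

(d) An irreducible representation restricts to G^1 as a finite direct sum of irreducible representations. Two such restrictions have a common constituent only if the representations are twists of each other by X(G).

**1.3** Let K be the stabilizer in G^1 of a special vertex of the apartment of A_0. Let U ⊂ K be the pointwise stabilizer of the alcove at this vertex that lies in the chamber of P_0. Let H = H(G,U) be the algebra of compactly supported U-biinvariant functions. It is noetherian of countable dimension, and its simple modules are finite-dimensional.

The *unramified block* consists of the representations whose irreducible subquotients all occur in representations I(χ). The functor V ↦ V^U is an equivalence from this block to the category of left H-modules ([Bo]; [BK], §9). We identify the two categories.

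The subalgebra H(K,U) is the finite Hecke algebra of W. It has generators T_α, indexed by the simple roots, with (T_α − q_α)(T_α + 1) = 0 and q_α > 1. Let e_+ and e_− be the idempotents of its characters T_α ↦ q_α and T_α ↦ −1.

Let P = MN be standard and let σ lie in the unramified block of M. Then (i_Pσ)^U is the H(K,U)-module induced from the H(K∩M, U∩M)-module σ^{U∩M}. This follows from G = PK, which reduces the statement to Harish-Chandra induction in a finite quotient of K. Therefore

$$\dim e_\pm\,(i_P\sigma)^U=\dim e^M_\pm\,\sigma^{U\cap M}.\tag{1}$$

**1.4** The representations i_Pω, for ω ∈ X(M), are all realized on one space of functions on K. Each element of the Hecke algebra acts on this space by an operator that depends polynomially on ω. This is the elementary half of the matrix Paley–Wiener theorem ([He], Theorem 0.1, condition 1), and it is the only half we need. It shows that the modules (i_Pω)^U form a family over ℂ[X(M)].

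&nbsp;

**2.** In this section G satisfies (a) or (b) of Proposition 0.3, and we fix data as in that proposition. Put J = HdH and H̄ = H/J.

**2.1** By (i), the element ε² − ε lies in the Jacobson radical of H̄. The radical of a complex algebra of countable dimension is nil [A]. Hence (ε² − ε)^N ∈ J for some N ≥ 1.

Choose a polynomial f with f ≡ 0 mod x^N and f ≡ 1 mod (x − 1)^N, and replace ε by f(ε). This does not change its action on the simple modules killed by d. So we may assume that **ε is idempotent modulo J**. For t ∈ ℂ^× the element

$$c_t=1+(t-1)\varepsilon$$

is then invertible modulo J, with inverse c_{1/t}.

**2.2** As H is noetherian, there is a homomorphism y : (Hd)^n → H with image J. Put 𝓕 = (Hd)^n ⊕ H and define

$$\varphi_t:\mathcal F\to H,\qquad \varphi_t(x,h)=y(x)+h\,c_t .$$

This map is surjective, so it splits. Its kernel Q_t is finitely generated and projective, and

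$$Q_t\oplus H\cong\mathcal F\qquad\text{for all } t.\tag{2}$$

**2.3** Let Y be a finitely generated projective H-module and u an automorphism of Y. For a finite-dimensional module V, let Φ_u(V) ∈ ℂ^× be the determinant of the map f ↦ f∘u on Hom_H(Y,V).

**Lemma.** *One has*

$$\sum_E m_E\dim\operatorname{Hom}_H(Y,E)=0\qquad\text{and}\qquad\prod_E\Phi_u(E)^{m_E}\in q^{\mathbb Q}.$$

*Proof.* The functor Hom_H(Y, –) is exact. So dim Hom_H(Y,V) is additive, and Φ_u(V) is multiplicative, in short exact sequences. Both may therefore be evaluated on ξ by using its expression in terms of families.

The B_j-module Hom_H(Y,𝒱_j) is a direct summand of a finite power of 𝒱_j. Thus it is finitely generated and projective, and its fibre at a point a is Hom_H(Y,𝒱_j(a)). Its rank is constant, which gives the first assertion.

The determinant of u on this module is a unit of B_j whose value at a is Φ_u(𝒱_j(a)). The second assertion follows from (iv). ∎

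**2.4 Proposition.** *If Q_t^{⊕k} ≅ Q_s^{⊕k}, then (t/s)^{km} ∈ q^ℚ.*

*Proof.* Choose splittings of φ_t and φ_s. They extend the given isomorphism to an automorphism u of 𝓕^{⊕k} such that

$$\varphi_s^{\oplus k}\circ u=\varphi_t^{\oplus k}.$$

Let E be a simple module with dE = 0. Then Hom_H(Hd,E) = 0, so Hom_H(𝓕,E) = E. Composition with φ_t is the action of c_t on E, which has determinant t^{dim εE}. Hence

$$\Phi_u(E)=(t/s)^{k\dim\varepsilon E}.$$

By (ii), only such modules E occur in ξ. Thus Π_E Φ_u(E)^{m_E} = (t/s)^{km}, and Lemma 2.3 applies. ∎

**2.5 Proposition.** *There is a projective H-module Q_∞ that is not a direct sum of finitely generated modules.*

*Proof.* Define an endomorphism ψ of the free module H^{(ℕ)} by

$$\psi(h_0,h_1,\dots)=\big(h_0(1-\varepsilon)+h_1\varepsilon,\ \ h_1(1-\varepsilon)+h_2\varepsilon,\ \dots\big).$$

Modulo J, it is the identity on the summands H̄(1 − ε) and the backward shift on the summands H̄ε. So it is surjective modulo J, with kernel H̄ε. Therefore the map

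$$(y^{(\mathbb N)},\psi):\ ((Hd)^n)^{(\mathbb N)}\oplus H^{(\mathbb N)}\longrightarrow H^{(\mathbb N)}$$

is a split surjection. Let Q_∞ be its kernel. Since H̄ ⊗_H Hd = 0, we have Q_∞/JQ_∞ ≅ H̄ε.

Suppose that Q_∞ is a direct sum of finitely generated modules. As H̄ε is finitely generated, only finitely many summands are non-zero modulo J. Their sum Y is finitely generated and projective, and Y/JY ≅ H̄ε.

Then Hom_H(Y,E) ≅ εE whenever dE = 0. By (ii) and Lemma 2.3 we obtain m = 0, contrary to (iii). ∎

&nbsp;

**3.** We now pass to groups of arbitrary rank.

**3.1 Lemma.** *Let P = LN be a standard parabolic subgroup of G. There are functors Θ, from the unramified block of L to representations of G, and Θ′, in the opposite direction, such that:*

- *Θ′Θ is isomorphic to the identity;*
- *both functors commute with direct sums and preserve finite generation;*
- *Θ preserves projectivity.*

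*Proof.* Let λ be the algebraic character by which L acts on the top exterior power of Lie N. The stabilizer in W of its restriction to A_0 is W_L. For each w ∉ W_L choose a cocharacter z_w of A_0 with n_w = ⟨wλ − λ, z_w⟩ ≠ 0.

The unit group 𝒪^× of F does not have finite exponent. So there is a smooth character η_0 of F^× whose restriction to 𝒪^× has order greater than every |n_w|. Put η = η_0∘λ. This is a character of L, and for w ∉ W_L the characters wη and η differ on the compact group z_w(𝒪^×).

Put Θ(Q) = i_P(Q ⊗ η). Let Θ′(V) be the component of r_P(V) ⊗ η^{-1} in the unramified block of L.

By the geometric lemma, r_P i_P(Q ⊗ η) has a filtration indexed by W_L\W/W_L. The trivial double coset contributes Q ⊗ η. The irreducible subquotients of the other terms have cuspidal supports (M_0, w(χη)), with χ unramified and w ∉ W_L. By the choice of η, these terms have no component in the block of Q ⊗ η. Hence Θ′Θ(Q) ≅ Q.

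The remaining assertions follow from 1.2(a). ∎

**3.2** *Proof of Theorem 0.2.* If the root system has a component of rank at least two, let L be the standard Levi subgroup attached to two adjacent simple roots. It satisfies condition (a) of Proposition 0.3. Otherwise G itself satisfies (b), and we take L = G.

Apply section 2 to L, and then apply Θ to the modules Q_t, Q_∞ and R = H. Property 1) follows from (2). Properties 2) and 4) follow from Propositions 2.4 and 2.5 by applying Θ′.

For 3), note that G has countably many compact open subgroups, each with countably many finite-dimensional representations up to isomorphism. So there are only countably many finitely generated compactly induced representations.

The same holds for finitely generated projective representations with a model over the algebraic numbers. Indeed, such a model is finitely presented, and the Hecke algebra of G with algebraic coefficients is countable.

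For a given representation C and a given k, property 2) shows that the set of t with Q_t^{⊕k} ≅ C is countable. This proves 3). ∎

&nbsp;

**4.** Suppose now that G has compact centre and rank one. Its building is an infinite tree on which G acts with compact open stabilizers. Let 𝒯 be the barycentric subdivision of this tree, and let x be a vertex of 𝒯. Any two vertices of the orbit Gx are at even distance.

**4.1 Proposition.** *Let σ be any representation of G_x. Every subrepresentation V of ind_{G_x}^G σ is compactly induced.*

*Proof.* We regard the elements of ind_{G_x}^G σ as finitely supported sections over Gx.

We consider only pairs (v,n) in which v is a vertex, n ≥ 0, and n ≡ dist(v,x) mod 2. For such a pair, let V(v,n) be the space of elements of V supported in the ball of centre v and radius n. Put

$$V'(v,n)=\sum_{w\ \text{adjacent to}\ v}V(w,n-1),$$

where V(w,−1) = 0. The group G_v is compact, so V′(v,n) has a G_v-stable complement C(v,n) in V(v,n). Choose these complements so that gC(v,n) = C(gv,n).

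By induction on n, the spaces C(v,n) span V. We show that their sum is direct. Then V is a direct sum of representations ind_{G_v}^G C(v,n), as required.

Suppose that Σ f_i = 0, where the f_i ∈ C(v_i,n_i) are non-zero and the pairs (v_i,n_i) are distinct. Root the tree at a vertex o different from all the v_i. Put h_i = dist(o,v_i) + n_i and h = max h_i.

Among the indices with h_i = h, choose one with v_i closest to o, and call it 0. Write (v,n) = (v_0,n_0). Let w be the parent of v, and let S be the set of descendants of v at distance n from v. All points of S are at distance h from o.

Let Λ be the set of indices j ≠ 0 such that h_j = h and v_j is a strict descendant of v. We claim that f_j vanishes on S for j ∉ Λ ∪ {0}. If the support of f_j meets S, then h_j = h and v_j lies on the path from o to a point of S. By the choice of v, the vertex v_j is then either a strict descendant of v or equal to v. In the second case n_j = n, so j = 0. This proves the claim.

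It follows that f = f_0 + Σ_{j∈Λ} f_j vanishes on S.

For j ∈ Λ we have n_j = n − dist(v,v_j). So f_j ∈ V(w_j,n−1), where w_j is the neighbour of v towards v_j. In particular f_j ∈ V′(v,n), and f is supported in the ball of centre v and radius n.

By parity, no vertex of Gx is at distance n − 1 from v. Hence each point of the support of f is either a descendant of v at distance at most n − 2, or is reached from v through w. In both cases it is within distance n − 1 of w. Thus f ∈ V(w,n−1).

We conclude that f_0 ∈ V′(v,n) ∩ C(v,n) = 0, a contradiction. ∎

**4.2** *Proof of Theorem 0.1.* In rank zero, G is compact and 2) is clear. In rank one, every representation is a quotient of some ind_{G_x}^G σ. So a projective representation embeds in one, and 2) follows from Proposition 4.1.

The implications 2) ⇒ 3) and 2) ⇒ 5) are immediate, and 3) ⇒ 4) follows from the count in 3.2. If the rank is at least two, then 4) and 5) fail by Theorem 0.2. ∎

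&nbsp;

## B. A linear relation

**1.** Suppose that the root system of G is irreducible of rank two. Let α_1, α_2 be the simple roots and P_i = M_iN_i the standard parabolic subgroup whose Levi factor has simple root α_i. Below, "root" means indivisible root. For a root β, let M_β ⊇ M_0 be the corresponding Levi subgroup of semisimple rank one, and let s_β be the reflection in β. We take

$$d=e_++e_-.$$

**1.1** Call a root β *critical* for χ ∈ X(M_0) if I^{M_β}(χ) is reducible or s_βχ = χ. Call χ *ordinary* if at most one pair ±β is critical for χ and no non-trivial rotation in W fixes χ.

**Lemma.** *The characters that are not ordinary form finitely many cosets of X(G).*

*Proof.* The set of χ for which β is critical is stable under X(M_β). By A.1.2(c), applied to M_β, it is not Zariski dense. Since X(M_0)/X(M_β) has dimension one, this set is a finite union of cosets of X(M_β).

The torus X(M_0)/X(G) has dimension two. For β′ ≠ ±β, the images of X(M_β) and X(M_β′) in it are distinct subtori of dimension one, so their cosets meet in finite sets. Finally, a non-trivial rotation has only finitely many fixed points on this torus. ∎

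**1.2 Lemma.** *If χ is ordinary, every composition factor π of I(χ) satisfies dπ^U ≠ 0.*

*Proof.* After conjugating χ by W, we may assume that there is a simple root α such that no root other than ±α is critical. The stabilizer of χ is then contained in W_M = {1, s_α}, where M = M_α. Let P be the standard parabolic subgroup with Levi factor M, and let σ be a composition factor of I^M(χ). We first show that i_Pσ is irreducible.

Let π be a composition factor of i_Pσ, and write μ(χ′) for the multiplicity of χ′ as an exponent of π. Suppose that a simple root γ is not critical for χ′. Consider the Jacquet module of π with respect to the standard parabolic subgroup with Levi factor M_γ. Each of its composition factors that has exponent χ′ or s_γχ′ is the irreducible representation I^{M_γ}(χ′). Hence

$$\mu(s_\gamma\chi')=\mu(\chi').$$

Now let χ′ ∈ W_Mχ, and let w ∈ W satisfy wα > 0. Then α is not among the positive roots made negative by w. So the preceding equality applies at each step of a reduced expression of w, and μ(wχ′) = μ(χ′).

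Every exponent of π has this form wχ′. Therefore π has an exponent in W_Mχ.

On the other hand, the stabilizer of χ lies in W_M. By A.1.2(b), the exponents of i_Pσ in W_Mχ are thus exactly those of σ, with the same multiplicities. By Frobenius reciprocity σ is a quotient of r_P i_Pσ. Hence σ is the only composition factor of r_P i_Pσ with an exponent in W_Mχ, and it occurs once. Each composition factor of i_Pσ contributes such a factor, so i_Pσ has length one.

Every composition factor of I(χ) is therefore of the form i_Pσ. The finite Hecke algebra of M has dimension two, so e_+^M + e_−^M is its identity. Since σ^{U∩M} ≠ 0, formula (1) of A.1.3 gives d(i_Pσ)^U ≠ 0. ∎

**1.3** Let 𝒮 be the set of irreducible representations π in the unramified block with dπ^U = 0. The element d is supported in G^1, so 𝒮 is stable under X(G). By 1.1 and 1.2, **the set 𝒮 is a finite union of X(G)-orbits**.

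**1.4** Let 𝔞 be the real span of the roots, with a W-invariant scalar product. Each ν ∈ 𝔞 defines a positive unramified character χ_ν of M_0, normalized so that χ_β(a) = |β(a)| for a ∈ A_0. Define ν_0 by χ_{ν_0} = δ_{P_0}^{-1/2}.

Let ϖ_1, ϖ_2 be the basis of 𝔞 dual to the simple coroots, and write ν_0 = κ_1ϖ_1 + κ_2ϖ_2. The numbers κ_i are rational, non-zero and of the same sign. Put

$$\nu_1=\kappa_1\varpi_1-\kappa_2\varpi_2,\qquad \nu_2=s_{\alpha_2}\nu_1 .$$

Then ⟨ν_i − ν_0, α_i^∨⟩ = 0 for i = 1, 2. As the root system is irreducible, (ϖ_1,ϖ_2) > 0. Hence

$$|\nu_0|^2-|\nu_1|^2=4\kappa_1\kappa_2\,(\varpi_1,\varpi_2)>0.\tag{3}$$

If ⟨ν − ν_0, α_i^∨⟩ = 0, then χ_{ν−ν_0} extends to a positive unramified character of M_i. In that case put

$$V_i(\nu)=i_{P_i}\big(\delta_{P_i}^{-1/2}\chi_{\nu-\nu_0}\big)\ \subset\ I(\chi_\nu).$$

For each i, these representations are members of one family, by A.1.4. Define

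$$\xi=\big([V_1(\nu_0)]-[V_1(\nu_1)]\big)+\big([V_2(\nu_2)]-[V_2(\nu_0)]\big).$$

We write m_π for the coefficient of π in ξ.

A unit of ℂ[X(M_i)] is a constant multiple of evaluation at an element of M_i. The vector ν_i − ν_0 is a rational combination of roots, so χ_{ν_i−ν_0} takes its values in q^ℚ. This proves (iv).

**1.5 Lemma.** *If m_π ≠ 0, then π ∈ 𝒮.*

*Proof.* By (1), the idempotent e_− kills every V_i(ν)^U, while e_+ has rank one on V_i(ν)^U and on I(χ_ν)^U. So I(χ_ν) has exactly one composition factor not killed by e_+. This factor occurs once in V_i(ν), and it depends only on Wν.

The factor attached to Wν_0 cancels between V_1(ν_0) and V_2(ν_0). The factor attached to Wν_1 = Wν_2 cancels between V_1(ν_1) and V_2(ν_2). All other factors are killed by both e_+ and e_−. ∎

This proves (ii).

**1.6 Lemma.** *There is π_1 with m_{π_1} ≠ 0 such that no other member of its X(G)-orbit occurs in ξ.*

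*Proof.* The character χ_{ν_0} is regular, so I(χ_{ν_0}) = C^∞(P_0\G) has no repeated exponent. It therefore has no repeated composition factor, and each of its subrepresentations is determined by its composition factors.

The subrepresentations V_i(ν_0) = C^∞(P_i\G), for i = 1, 2, are distinct. Thus some π_1 has a non-zero coefficient in [V_1(ν_0)] − [V_2(ν_0)]. By (3), we have ν_0 ∉ Wν_1, so this coefficient is m_{π_1}.

Suppose that π_1 ⊗ ω occurs in ξ, with ω ∈ X(G). Then the restriction of ω to M_0 equals χ_{wν−ν_0}, for some w ∈ W and some ν ∈ {ν_0, ν_1}. This restriction is W-invariant, and 𝔞 has no non-zero W-invariant vector. Hence ω is trivial on M_0. Since G = KM_0K, we get ω = 1. ∎

**1.7** Complete π_1 to a system of representatives π_1, …, π_l of the X(G)-orbits in 𝒮. By A.1.2(d), the spaces π_i^U are finite-dimensional semisimple modules over H(G^1,U), and no two of them have a common constituent.

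By the density theorem, some ε ∈ H(G^1,U) acts as 1 on π_1^U and as 0 on the other π_i^U. It acts in the same way on all their twists by X(G). This proves (i). By 1.6,

$$m=m_{\pi_1}\dim\pi_1^U\neq0,$$

which is (iii). Proposition 0.3 is proved in case (a).

&nbsp;

**2.** Suppose now that G has compact centre and that its root system is a product of r ≥ 2 systems of rank one.

**2.1** The alcove is a product of r intervals. The Iwahori–Matsumoto presentation ([C], §3.5) gives H = H_aff ⋊ Ω.

The algebra H_aff is the tensor product of r Hecke algebras of infinite dihedral groups. The i-th factor has generators T_i and T_i′, with parameters q_i > 1 and q_i′ > 1.

The finite group Ω acts faithfully on the alcove and preserves each factor. Let Ω_i be its image in the group of symmetries of the i-th interval. Either Ω_i is trivial, or it is generated by an involution ι_i that exchanges T_i and T_i′. With H_i = ⟨T_i, T_i′⟩ ⋊ Ω_i, we obtain an inclusion

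$$H\subset H_1\otimes\dots\otimes H_r .$$

Put (S_i, ρ_i) = (T_i′, q_i′) if Ω_i is trivial, and (S_i, ρ_i) = (ι_i, 1) otherwise. In both cases H_i is generated by T_i and S_i, subject only to the relations

$$(T_i-q_i)(T_i+1)=0,\qquad (S_i-\rho_i)(S_i+1)=0 .$$

We name its four characters by their values on (T_i, S_i):

$$\lambda_i^+=(q_i,\rho_i),\quad \lambda_i^-=(q_i,-1),\quad \mu_i^+=(-1,-1),\quad \mu_i^-=(-1,\rho_i).$$

**2.2** Define a family 𝒲_i of H_i-modules over the affine line by

$$T_i\mapsto\begin{pmatrix}q_i&1\\0&-1\end{pmatrix},\qquad S_i\mapsto\begin{pmatrix}\rho_i&0\\z&-1\end{pmatrix}.$$

At z = 0 its composition factors are λ_i^+ and μ_i^+. At z_i = −(q_i + 1)(ρ_i + 1), the vector (1, −q_i − 1) spans a submodule μ_i^−, with quotient λ_i^−.

Put Λ_i = [λ_i^+] − [λ_i^−] and Γ_i = [μ_i^+] − [μ_i^−]. Then

$$[\mathcal W_i(0)]-[\mathcal W_i(z_i)]=\Lambda_i+\Gamma_i .$$

Let τ = λ_3^+ ⊠ ⋯ ⊠ λ_r^+, and let ξ be the restriction to H of

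$$\big((\Lambda_1+\Gamma_1)\boxtimes\Lambda_2-\Lambda_1\boxtimes(\Lambda_2+\Gamma_2)\big)\boxtimes\tau=\big(\Gamma_1\boxtimes\Lambda_2-\Lambda_1\boxtimes\Gamma_2\big)\boxtimes\tau.\tag{4}$$

The left side expresses ξ as a sum of four differences of members of families, namely 𝒲_1 ⊠ λ_2^± ⊠ τ and λ_1^± ⊠ 𝒲_2 ⊠ τ. The units of ℂ[z] are constant, so (iv) holds.

**2.3** The elements p_i = (T_i + 1)/(q_i + 1) are commuting idempotents of H. Define the idempotent

$$d=1-(p_1+p_2-2p_1p_2)\,p_3\cdots p_r .$$

A module is killed by d exactly when, on that module, p_2 = 1 − p_1 and p_j = 1 for all j ≥ 3. Every character on the right side of (4) has this property. This proves (ii).

**Lemma.** *The algebra H/HdH is finite-dimensional.*

*Proof.* In this quotient T_1 is a polynomial in T_2, so it commutes with T_1′. In the same way T_2 commutes with T_2′. For j ≥ 3, the element T_j is a scalar.

The image of H_aff is therefore generated by finitely many commuting elements that satisfy quadratic equations, and so it is finite-dimensional. The group Ω is finite. ∎

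**2.4** Let E_1 be the restriction to H of μ_1^+ ⊠ λ_2^+ ⊠ τ. It does not occur in the restriction of Λ_1 ⊠ Γ_2 ⊠ τ, since T_1 acts there by q_1.

It also differs from the restriction of μ_1^− ⊠ λ_2^+ ⊠ τ. If Ω_1 is trivial, the two characters differ on T_1′. Otherwise they take opposite non-zero values on any element of Ω whose first component is ι_1. For the same reason, E_1 differs from the restriction of μ_1^+ ⊠ λ_2^− ⊠ τ.

These are the only two terms with a negative sign in Γ_1 ⊠ Λ_2 ⊠ τ. Hence m_{E_1} is 1 or 2.

By Lemma 2.3 of this part, only finitely many simple modules are killed by d. Choose ε ∈ H acting as 1 on E_1 and as 0 on the others. Then (i) holds, and m = m_{E_1} ≠ 0, which is (iii). This completes the proof of Proposition 0.3. ∎

&nbsp;
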